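# On Rest States of Positive and Conservative Iterations and Application to the Global Convergence of Mehrotra's Predictor–Corrector Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehrotra's predictor–corrector method has been the basis of interior-point software for linear programming for more than thirty years. The available convergence proofs, however, concern modifications that restrict the iterates or alter the search direction. We prove that no such safeguard is needed if the method starts from a strictly feasible point and uses one step length for all variables, as it does on the homogeneous self-dual embedding. For every linear program, every such starting point and every fraction to the boundary in $(0,1)$, the duality gap tends to zero. The proof treats the normalized complementarity products as a positive and conservative iteration with continua of rest states, and uses a reduction resembling one in the stability theory of positive and conservative time integrators. We also determine the asymptotic rate for problems with a unique solution, and prove global linear convergence when the centering parameter is bounded away from zero.

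## 1 Introduction

Interior-point methods solve the pair of linear programs
$$\min\{c^Tx : Ax=b,\ x\ge0\},\qquad \max\{b^Ty : A^Ty+s=c,\ s\ge 0\}\tag{1.1}$$
by driving the duality gap $x^Ts$ to zero while keeping $x$ and $s$ positive. Most implementations follow the predictor–corrector method of Mehrotra [9], see [11, Section 14.2] and [15, Chapter 10]. It chooses its centering parameter adaptively and moves a fixed fraction of the way to the boundary. Nothing in it keeps the iterates near the central path.

Whether this method converges is a long-standing question, and a recent account [17] still describes its convergence as unproved. Zhang and Zhang [20] obtained polynomial bounds for variants with a modified step and a neighborhood of the central path. Salahi, Peng and Terlaky [12] showed that a feasible variant confined to such a neighborhood can be forced to take very short steps, and they added a safeguard. Kojima, Megiddo and Mizuno [7] gave step length rules that ensure convergence of the primal–dual method without corrector.

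There are also negative results for related methods. Cartis [1] proved that a Mehrotra-type method can fail to converge. Her corrector is formed from a direction that already contains the centering term, whereas Mehrotra's is formed from the affine scaling direction. For the primal affine scaling method the fraction to the boundary matters: it converges for fractions up to $2/3$, see [13], and can fail for $0.999$, see [8].

We work in the following setting. Let $\mathcal L\subset\mathbb R^n\times\mathbb R^n$ be an $n$-dimensional subspace with
$$u^Tv=0\quad\text{for all }(u,v)\in\mathcal L,\tag{1.2}$$
and let $z^0=(x^0,s^0)>0$. A point $z=(x,s)\in z^0+\mathcal L$ is *feasible* if $z\ge0$ and *strictly feasible* if $z>0$. A feasible point with $x^Ts=0$ is a *solution*. It is *strictly complementary* if in addition $x+s>0$. Two cases are of interest.

- For (1.1) with a strictly feasible starting point, $\mathcal L=\ker A\times\operatorname{range}A^T$.
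- The homogeneous self-dual embedding of Ye, Todd and Mizuno [19] puts an arbitrary linear program, with an arbitrary positive starting point, into this form. The simplified homogeneous algorithm [16], and its combination with Mehrotra's method described in [14], iterate on this embedding.

In both cases a strictly complementary solution exists [2]. We assume this throughout, but use it only in Sections 3.1 and 4.

Products and quotients of vectors are taken componentwise, and a scalar is identified with the corresponding constant vector. Given a strictly feasible $z$ with $\mu=x^Ts/n$, one step of the method reads
$$s\,\Delta x^a+x\,\Delta s^a=-xs,\qquad \Delta z^a=(\Delta x^a,\Delta s^a)\in\mathcal L,\tag{1.3a}$$
$$\rho=1-\max\{t: z+t\Delta z^a\ge0\},\qquad \sigma=\rho^\nu,\tag{1.3b}$$
$$s\,\Delta x+x\,\Delta s=\sigma\mu-xs-\Delta x^a\Delta s^a,\qquad \Delta z=(\Delta x,\Delta s)\in\mathcal L,\tag{1.3c}$$
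$$\alpha=\min\bigl\{1,\ \eta\max\{t:z+t\Delta z\ge0\}\bigr\},\qquad z^+=z+\alpha\Delta z.\tag{1.3d}$$
Here $\rho$ is the factor by which the longest predictor step would reduce the gap, and $\nu\ge1$ is fixed. The usual choice is $\nu=3$. The fraction $\eta$ may change from step to step, subject to
$$\eta_0\le\eta\le1-\delta\tag{1.4}$$
for some $\eta_0>0$ and $\delta\in(0,\frac12]$. This includes every constant $\eta\in(0,1)$.

The danger is that the iterates approach a non-optimal boundary point while the step lengths tend to zero. Such stalled states are not isolated. Moreover, $\sigma$ has no positive lower bound, so the centering term need not push the iterates away from them.

Our approach resembles the analysis of positive and conservative time integrators by Izgin, Kopecz and Meister [4], see also [5]. There the fixed points fill a line and are therefore non-hyperbolic. The authors identify this line as a center manifold and use the conservation law to show that the dynamics along it is trivial. Stability is then decided in the transversal direction. A similar structure appears in (1.3) because the vector
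$$w=xs/\mu$$
is positive and has the constant sum $n$. The ratio tests make the iteration nonsmooth, so we cannot invoke the center manifold theorem [6]. We carry out a reduction with inequalities instead.

The paper is organized as follows. Section 2 contains the reduction for general positive and conservative sequences. In Section 3 we apply it to (1.3) and prove the main result, Theorem 3.5, which states that the duality gap always tends to zero. To our knowledge, this is the first global convergence theorem for Mehrotra's method without safeguards. We then study the stability of the solution set. Section 4 shows that a positive lower bound on $\sigma$ yields linear convergence. Section 5 lists what remains open, in particular the variant with separate primal and dual step lengths.

## 2 Stability of rest states of positive and conservative iterations

Let
$$\Sigma=\Bigl\{w\in\mathbb R^n : w>0,\ \sum_jw_j=n\Bigr\}.$$
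We call a sequence in $\Sigma$ *positive and conservative*. For $J\subset\{1,\dots,n\}$ we write $G_J(w)=\sum_{j\in J}w_j$, and we call $J$ *proper* if $1\le|J|\le n-1$. The symbol $\|\cdot\|$ denotes the maximum norm.

We begin with a continuum of rest states $\Sigma\times\{0\}$ that is attracting in a transversal variable $\mu$. The following lemma is the analogue of the stability statement in [4, Theorem 2.9] that we need.

**Lemma 2.1.** Let $\gamma,C,\bar\mu>0$ and $0<R<1$. Let $(w^k,\mu_k)\in\Sigma\times\mathbb R_{>0}$ satisfy
$$\mu_{k+1}\le R\mu_k,\qquad\|w^{k+1}-w^k\|\le C\mu_k$$
whenever $w^k\ge\gamma/2$ and $\mu_k\le\bar\mu$. If $w^0\ge\gamma$ and $\mu_0\le\min\{\bar\mu,\gamma(1-R)/(2C)\}$, then for all $k$
$$\mu_k\le R^k\mu_0,\qquad \|w^k-w^0\|\le\frac{C\mu_0}{1-R},\qquad w^k\ge\frac\gamma2 .$$

*Proof.* If the three estimates hold up to step $k$, then $\mu_{k+1}\le R^{k+1}\mu_0$ and
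$$\|w^{k+1}-w^0\|\le C\mu_0\sum_{l\le k}R^l\le \frac{C\mu_0}{1-R}\le\frac\gamma2 .$$
The claim follows by induction. ∎

Next, we turn to the boundary of $\Sigma$. The following lemma shows that a sequence which comes arbitrarily close to the boundary must select a single face, provided small partial sums can lose only summable amounts.

**Lemma 2.2.** Let $(w^k)\subset\Sigma$ satisfy $w^{k+1}\ge b\,w^k$ for some $b\in(0,1]$, and let $\liminf_k\min_jw_j^k=0$. Suppose that for every $\omega>0$ there are $\varepsilon>0$ and a summable sequence $\ell_k\ge0$ such that, for all large $k$ and all proper $J$,
$$G_J(w^k)\le\varepsilon,\quad\min_{i\notin J}w_i^k\ge\omega\qquad\Longrightarrow\qquad G_J(w^{k+1})\ge G_J(w^k)-\ell_k .$$
Then there is a proper $J$ with $G_J(w^k)\to0$ and $\inf_k\min_{i\notin J}w^k_i>0$.

*Proof.* Denote the ordered components by $w^k_{(1)}\le\dots\le w^k_{(n)}$, and let $r$ be the largest index with $\liminf_kw^k_{(r)}=0$. Since $w^k_{(n)}\ge1$, we have $1\le r\le n-1$ and $\omega=\inf_kw^k_{(r+1)}>0$. Let $J_k$ index the $r$ smallest components and put $\Gamma_k=G_{J_k}(w^k)$. Then $\liminf\Gamma_k=0$.

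Set $\varepsilon'=b\min\{\varepsilon,\omega\}$. If $\Gamma_{k+1}<\varepsilon'$, then $G_{J_{k+1}}(w^k)<\min\{\varepsilon,\omega\}$. This forces $J_{k+1}=J_k$ and, for large $k$, $\Gamma_{k+1}\ge\Gamma_k-\ell_k$. Hence
$$\min\{\Gamma_{k+1},\varepsilon'\}\ge\min\{\Gamma_k,\varepsilon'\}-\ell_k$$
for all large $k$. As $(\ell_k)$ is summable, the bounded sequence $\min\{\Gamma_k,\varepsilon'\}$ converges, and its limit must be zero. Thus $\Gamma_k\to0$, and $J_k$ is eventually constant. ∎

We now state the main theorem of this section. In it, $G_k$ is the transversal variable, and the components outside $J$ are the neutral variables. The quantity $E_k$ is a forcing term that can push the sequence toward the boundary. The conservation law controls the neutral drift, and this in turn controls the forcing.

**Theorem 2.3.** Let $(w^k)\subset\Sigma$, let $J$ be proper, and put $G_k=G_J(w^k)$. Let $w^\infty$ be an accumulation point of $(w^k)$. Suppose that there are a constant $C$ and nonnegative sequences $g_k,\beta_k,E_k$, with $(\beta_k)$ summable and $(E_k)$ bounded, such that for all large $k$
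$$G_{k+1}-G_k\ \ge\ g_k-C\beta_k\bigl(G_k+\beta_kE_k^2\bigr),\tag{2.1}$$
$$w_i^{k+1}-w_i^k\ \le\ C\bigl(g_k+\beta_kE_k+\beta_k\sqrt{g_k}\bigr)\qquad(i\notin J),\tag{2.2}$$
$$E_k\ \le\ C\Bigl(\sqrt{G_k}+\max_{i\notin J}|w_i^k-w_i^\infty|\Bigr).\tag{2.3}$$
Then $G_J(w^\infty)>0$.

*Proof.* Assume $G_J(w^\infty)=0$ and define
$$t_k=\sum_{l\ge k}\beta_l,\qquad H_k=\sup_{l\ge k}\max\bigl\{\sqrt{G_l},E_l\bigr\}.$$
Both sequences are bounded and nonincreasing, $t_k\to0$, and $H_k>0$. Let $k$ be so large that $t_k\le1$ and (2.1)–(2.3) hold from $k$ on.

We sum (2.1) from $k$ along a subsequence converging to $w^\infty$. This gives
$$G_k+\sum_{l\ge k}g_l\le2C\,t_kH_k^2 .\tag{2.4}$$
In particular, $\sqrt{g_l}\le\sqrt{2C}\,H_k$ for $l\ge k$. Summing (2.2) in the same way and using the boundedness of $(H_k)$, we find
$$w_i^\infty-w_i^k\le C_1t_kH_k\qquad(i\notin J)$$
with $C_1$ independent of $k$.

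By conservation, $\sum_{i\notin J}(w_i^\infty-w_i^k)=G_k\ge0$. The one-sided bound therefore implies
$$|w_i^\infty-w_i^k|\le nC_1t_kH_k\qquad(i\notin J).$$
Together with (2.3) and (2.4), this yields $\max\{\sqrt{G_k},E_k\}\le C_2\sqrt{t_k}\,H_k$ for all large $k$. The right-hand side is nonincreasing, so $H_k\le C_2\sqrt{t_k}\,H_k$. This is impossible, because $H_k>0$ and $t_k\to0$. ∎

## 3 Convergence of Mehrotra's method

We first write (1.3) in terms of $w$ and then verify the hypotheses of Section 2.

For a strictly feasible $z$ and $(u,v)\in\mathcal L$, consider the relative increments $p=u/x$ and $q=v/s$. By (1.2),
$$\sum_jw_jp_jq_j=0,\qquad\sum_jw_j(p_j^2+q_j^2)=\sum_jw_j(p_j+q_j)^2 .\tag{3.1}$$
Hence $(u,v)\mapsto su+xv$ is injective on $\mathcal L$, and (1.3a) and (1.3c) have unique solutions. From now on, $(p^a,q^a)$ and $(p,q)$ denote the relative increments of $\Delta z^a$ and $\Delta z$. We put
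$$p^c=p-p^a,\qquad q^c=q-q^a,\qquad\pi=p^aq^a .$$
The identities (3.1) hold for each of the three pairs, and
$$p^a+q^a=-1,\qquad p^c+q^c=\frac\sigma w-\pi,\qquad p+q=\frac\sigma w-1-\pi.\tag{3.2}$$

**Proposition 3.1.** The iterates of (1.3) are well defined, strictly feasible and bounded. In every step $0\le\rho<1$ and
$$\pi\le\tfrac14,\qquad\sum_jw_j\pi_j=0,\qquad\sum_jw_j|\pi_j|\le\tfrac n2,\tag{3.3}$$
$$-\frac1{1-\rho}\le p_j^a,\,q_j^a\le\frac\rho{1-\rho}.\tag{3.4}$$
Furthermore,
$$\mu^+=\bigl(1-\alpha(1-\sigma)\bigr)\mu,\tag{3.5}$$
$$\frac{\mu^+}{\mu}\,w_j^+=w_j+\alpha(\sigma-w_j-w_j\pi_j)+\alpha^2w_jp_jq_j .\tag{3.6}$$

*Proof.* The gap at $z+t\Delta z^a$ equals $(1-t)n\mu$. Hence the maximal predictor step lies in $(0,1]$, that is, $0\le\rho<1$. Its definition gives the lower bound in (3.4), and $p^a+q^a=-1$ gives the upper bound as well as $\pi\le\frac14$. The sum $\sum w_j\pi_j$ vanishes by (3.1), and its positive terms add up to at most $n/4$. This proves (3.3).

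By (1.4), we have $1+\alpha p\ge\delta$ and $1+\alpha q\ge\delta$, so $z^+>0$. Expanding $x^+s^+=\mu w(1+\alpha p)(1+\alpha q)$ yields (3.6), and summation yields (3.5). Finally, $(x-x^0)^T(s-s^0)=0$ implies
$$x^Ts^0+s^Tx^0=n(\mu+\mu_0)\le2n\mu_0,$$
which bounds the iterates. ∎

The bound $\pi\le\frac14$ is where the form of Mehrotra's corrector enters. It is not available for the method in [1]. For later use, we combine (3.5) and (3.6) into
$$\frac{\mu^+}\mu\,(w_j^+-w_j)=\alpha\sigma(1-w_j)-\alpha w_j\pi_j+\alpha^2w_jp_jq_j .\tag{3.7}$$

**Lemma 3.2.** Let $m=\min_jw_j$. The following estimates hold in every step.

a) $1-\rho\ge\sqrt{m/n}$ and $\alpha\ge\eta_0m/(3n^{3/2})$.

b) $w^+\ge\delta\,(w/4+\alpha\sigma)$.

c) Let $J$ be proper and $w_i\ge\omega>0$ for $i\notin J$. Then $w_ip_iq_i\le3n^2/\omega$ for $i\notin J$, and
$$G_J(w^+)\ge G_J(w)+\alpha\Bigl(\sigma-2G_J(w)-\frac{3n^3\alpha}\omega\Bigr).$$

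*Proof.* By (3.2) and (3.3),
$$w_j|p_j+q_j|\le1+n+\tfrac n2\le3n .\tag{3.8}$$

a) From (3.1) we obtain $|p^a_j|,|q^a_j|\le\sqrt{n/m}$. With (3.8) we also obtain $|p_j|,|q_j|\le3n^{3/2}/m$. Both assertions follow, since $m\le1$.

b) The numbers $X=1+\alpha p_j$ and $Y=1+\alpha q_j$ are at least $\delta$, so $XY\ge\delta(X+Y-\delta)$. Moreover, $X+Y\ge\frac34+\alpha\sigma/w_j$ by (3.2) and (3.3). As $\delta\le\frac12$ and $\mu^+\le\mu$, we conclude
$$w_j^+\ge w_jXY\ge\delta(w_j/4+\alpha\sigma).$$

c) The first bound follows from $p_iq_i\le(p_i+q_i)^2/4$ and (3.8). By (3.1),
$$\sum_{j\in J}w_jp_jq_j=-\sum_{i\notin J}w_ip_iq_i\ge-3n^3/\omega .$$
It remains to sum (3.6) over $J$ and to use $\pi\le\frac14$ and $\mu^+\le\mu$. ∎

Part c) is useful only when $\sigma$ is not small. For long predictor steps we need a finer estimate. If $\rho\le\frac12$, then (3.4) shows
$$|p^a_j|,\ |q^a_j|,\ |1+p^a_j|,\ |1+q^a_j|,\ |\pi_j|\ \le2 .\tag{3.9}$$
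For a proper set $J$, we define $E,N\ge0$ by
$$E^2=\sum_{i\notin J}w_i\pi_i^2,\qquad N^2=\sum_{i\notin J}w_i\bigl((p_i^c)^2+(q_i^c)^2\bigr).$$

**Lemma 3.3.** Let $J$ be proper, $G=G_J(w)$, and $w_i\ge\omega>0$ for $i\notin J$. If $\rho\le\frac12$ and $\alpha\le\omega/(16n)$, then
$$G_J(w^+)-G\ \ge\ \tfrac12\bigl(\alpha\sigma+\alpha^2N^2\bigr)-20\alpha G-\alpha^2E^2,\tag{3.10}$$
$$w_i^+-w_i\ \le\ C\bigl(\alpha\sigma+\alpha E+\alpha^2N+\alpha^2N^2\bigr)\qquad(i\notin J),\tag{3.11}$$
where $C$ depends only on $n$.

*Proof.* Note that $\alpha\le\frac1{16}$, since $\omega\le n$. We use the decomposition
$$pq=\pi+(p^aq^c+q^ap^c)+p^cq^c .\tag{3.12}$$

We know that $\alpha p_j,\alpha q_j>-1$. By (3.2) and (3.9), also $\alpha(p_j+q_j)\le1+\alpha\sigma/w_j$. Hence $\alpha|p_j|$ and $\alpha|q_j|$ are at most $2+\alpha\sigma/w_j$. Consequently, $\alpha|p_j^c|$ and $\alpha|q_j^c|$ are at most $4+\alpha\sigma/w_j$. With (3.9), we get
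$$\alpha^2w_j\bigl|\pi_j+p_j^aq_j^c+q_j^ap_j^c\bigr|\le18\alpha w_j+4\alpha^2\sigma .$$

For the last term in (3.12), the identities (3.1) and (3.2) give
$$\sum_{j\in J}w_jp_j^cq_j^c=-\sum_{i\notin J}w_ip_i^cq_i^c=\frac{N^2}2-\frac12\sum_{i\notin J}w_i\Bigl(\frac\sigma{w_i}-\pi_i\Bigr)^2\ge\frac{N^2}2-\frac{n\sigma^2}\omega-E^2 .$$
Summing (3.6) over $J$, we arrive at
$$G_J(w^+)\ge G-20\alpha G+\alpha\sigma\Bigl(|J|(1-4\alpha)-\frac{n\alpha}\omega\Bigr)+\frac{\alpha^2N^2}2-\alpha^2E^2 .$$
The expression in large parentheses is at least $\frac12$. This proves (3.10).

For $i\notin J$ we have
$$w_i|\pi_i|\le\sqrt n\,E,\qquad w_i(|p_i^c|+|q_i^c|)\le\sqrt{2n}\,N,\qquad w_i|p_i^cq_i^c|\le N^2/2 .$$
Inserting these bounds and (3.12) into (3.7), and using $\mu^+/\mu\ge\frac12$, we obtain (3.11). ∎

It remains to bound the forcing term $E$. The relevant stalled states lie on a line along which $w$ is constant and which passes through a solution. This line plays the role of the center manifold. The next lemma uses (1.2) twice, first to bound the distance of an iterate from the line and then to bound $E$.

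**Lemma 3.4.** Let $J$ be proper. Let $z^\infty$ be feasible with gap $n\mu_\infty>0$, and put $w^\infty=x^\infty s^\infty/\mu_\infty$. Let $z^*\le z^\infty$ be a solution. Suppose that

- $w_j^\infty=0$ for $j\in J$, and
- $w_i^\infty>0$ and $(x_i^*,s_i^*)\in\{(x_i^\infty,0),(0,s_i^\infty)\}$ for $i\notin J$.

Then for every $\omega>0$ there is a constant $C$ with the following property. Every strictly feasible $z$ with $\mu\ge\mu_\infty$, $\rho\le\frac12$ and $\min_{i\notin J}w_i\ge\omega$ satisfies
$$E\le Cd,\qquad d=\sqrt{G_J(w)}+\max_{i\notin J}|w_i-w_i^\infty| .$$

*Proof.* All constants implied by $O(\cdot)$ are independent of $z$. Note that $d$ is bounded. We compare $z$ with the point
$$\tilde z=z^*+\frac\mu{\mu_\infty}(z^\infty-z^*)\in z^0+\mathcal L,$$
which satisfies $\tilde z\ge z^*\ge0$. For $j\in J$, one of $x_j^\infty,s_j^\infty$ vanishes, and so does the corresponding entry of $z^*$. Hence $\tilde x_j\tilde s_j=0$. For $i\notin J$, we have $\tilde x_i\tilde s_i=\mu w_i^\infty$.

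For $i\notin J$, put $\xi_i=\tilde x_i/x_i$ and $\zeta_i=\tilde s_i/s_i$. Then $\xi_i\zeta_i=w_i^\infty/w_i=1+O(d)$. We expand $(x-\tilde x)^T(s-\tilde s)=0$ with the help of the identity
$$(1-\xi)(1-\zeta)=(1-\sqrt{\xi\zeta})^2-(\sqrt\xi-\sqrt\zeta)^2 .$$
The result is
$$\frac1\mu\sum_{j\in J}(\tilde x_js_j+x_j\tilde s_j)+\sum_{i\notin J}w_i\bigl(\sqrt{\xi_i}-\sqrt{\zeta_i}\bigr)^2=G_J(w)+\sum_{i\notin J}\bigl(\sqrt{w_i}-\sqrt{w_i^\infty}\bigr)^2=O(d^2).\tag{3.13}$$
All terms on the left are nonnegative. Thus $\sqrt{\xi_i}-\sqrt{\zeta_i}=O(d)$. Together with $\xi_i\zeta_i=1+O(d)$, this shows
$$\xi_i=1+O(d),\qquad\zeta_i=1+O(d)\qquad(i\notin J).\tag{3.14}$$

Next, let $\hat z=z+\Delta z^a$, and let $(P,Q)$ be the relative increments of $\hat z-z^*\in\mathcal L$, that is,
$$P=1+p^a-x^*/x,\qquad Q=1+q^a-s^*/s .$$
For $j\in J$, we use (3.9), $x_j^*s_j^*=0$ and $z^*\le\tilde z$ to get
$$w_j|P_jQ_j|\le4w_j+\frac2\mu(\tilde x_js_j+x_j\tilde s_j).$$
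By (3.13) and (3.1), it follows that $\sum_{i\notin J}w_iP_iQ_i=O(d^2)$.

For $i\notin J$, the sum $P_i+Q_i$ equals $1-\xi_i$ if $s_i^*=0$, and $1-\zeta_i$ if $x_i^*=0$. It is therefore $O(d)$ by (3.14). We conclude that
$$\sum_{i\notin J}w_i(P_i^2+Q_i^2)=\sum_{i\notin J}w_i(P_i+Q_i)^2-2\sum_{i\notin J}w_iP_iQ_i=O(d^2).$$
Finally, $\pi_i=(1+p_i^a)(1+q_i^a)$. For $i\notin J$, one of these two factors equals $P_i$ or $Q_i$, and the other is bounded by $2$. Hence $E^2=O(d^2)$. ∎

We can now prove the main result.

**Theorem 3.5.** For every strictly feasible starting point, the iterates of (1.3), (1.4) satisfy $\mu_k\to0$. In particular, their distance from the solution set tends to zero.

*Proof.* By (3.5), $\mu_k$ decreases to a limit $\mu_\infty$. Assume $\mu_\infty>0$. We put
$$\mathcal B=\{k:\rho_k\le\tfrac12\},\qquad\sigma_*=2^{-\nu},$$
and define $\beta_k=\alpha_k$ for $k\in\mathcal B$ and $\beta_k=0$ otherwise.

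*Step 1: The step lengths tend to zero.* By (3.5), the series $\sum\alpha_k(1-\sigma_k)$ converges. Since $1-\sigma_k\ge1-\rho_k$, the sequence $(\beta_k)$ is summable. By Lemma 3.2 a), the series $\sum m_k^{3/2}$ converges as well, so $m_k\to0$. For $k\notin\mathcal B$, we have $\sigma_k>\sigma_*$, and Lemma 3.2 b) gives $\alpha_k\le m_{k+1}/(\delta\sigma_*)$. Hence $\alpha_k\to0$.

*Step 2: A face is selected.* Fix $\omega>0$, and let $k$ be so large that
$$\alpha_k\le\min\Bigl\{\frac\omega{16n},\ \frac{\sigma_*\omega}{12n^3}\Bigr\}.$$
Let $J$ be proper with $G_J(w^k)\le\sigma_*/8$ and $\min_{i\notin J}w_i^k\ge\omega$. If $k\notin\mathcal B$, Lemma 3.2 c) yields
$$G_J(w^{k+1})-G_J(w^k)\ge\tfrac12\alpha_k\sigma_k .\tag{3.15}$$
If $k\in\mathcal B$, then $E^2\le4n$ by (3.9), and (3.10) yields $G_J(w^{k+1})-G_J(w^k)\ge-24n\beta_k$.

Hence Lemma 2.2 applies with $b=\delta/4$. We obtain a proper set $J$ and a number $\omega>0$ such that
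$$G_k=G_J(w^k)\to0,\qquad w_i^k\ge\omega\quad\text{for all }k\text{ and all }i\notin J .$$

*Step 3: Construction of the line.* Suppose that $\liminf\rho_k>0$. Then $\sigma_k$ is eventually bounded below by a positive constant. Since $G_k\to0$ and $\alpha_k\to0$, Lemma 3.2 c) shows that $G_k$ eventually increases. This contradicts $0<G_k\to0$.

Hence there is a subsequence along which $\rho_k\to0$. By boundedness and (3.4), we may assume that along it
$$z^k\to z^\infty,\qquad z^k+\Delta z^{a,k}\to z^* .$$
Passing to the limit in (3.4) gives $0\le z^*\le z^\infty$. The gap at $z^k+\Delta z^{a,k}$ is zero, so $z^*$ is a solution. The vector $w^\infty=x^\infty s^\infty/\mu_\infty$ vanishes on $J$ and is at least $\omega$ elsewhere. For $i\notin J$, the relation $p^a_i+q^a_i=-1$ becomes
$$x_i^*/x_i^\infty+s_i^*/s_i^\infty=1 .$$
Since $x_i^*s_i^*=0$, the pair $(x_i^*,s_i^*)$ is either $(x_i^\infty,0)$ or $(0,s_i^\infty)$. Thus the hypotheses of Lemma 3.4 are satisfied.

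*Step 4: Reduction.* For $k\in\mathcal B$, let $E_k$ and $N_k$ be the values of $E$ and $N$ in step $k$. For $k\notin\mathcal B$, set $E_k=N_k=0$. Define
$$g_k=\tfrac12\bigl(\alpha_k\sigma_k+\alpha_k^2N_k^2\bigr).$$
The sequence $(E_k)$ is bounded by (3.9). We check (2.1)–(2.3) for large $k$.

- Let $k\in\mathcal B$. Then (2.1) follows from (3.10). Inequality (2.2) follows from (3.11), because $\alpha_k^2N_k\le\beta_k\sqrt{2g_k}$. Inequality (2.3) is Lemma 3.4.
- Let $k\notin\mathcal B$. Then (2.1) is (3.15), and (2.3) is trivial. By (3.7), (3.3) and Lemma 3.2 c), we have $w_i^{k+1}-w_i^k\le C\alpha_k$ for $i\notin J$. This gives (2.2), because $\alpha_k\le2g_k/\sigma_*$.

Theorem 2.3 now yields $G_J(w^\infty)>0$, which contradicts Step 3. Hence $\mu_\infty=0$. The iterates are bounded and all their accumulation points are solutions, which proves the last assertion. ∎

**Remark 3.6.** The proof uses (1.4) only under the assumption $\mu_\infty>0$. Theorem 3.5 therefore also covers rules in which $\eta$ tends to one with the gap, such as $\eta_k=\max\{0.9,\,1-\mu_k\}$.

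### 3.1 Stability of the solution set

In the variables $(w,\mu)$, the states with $w\in\Sigma$ and $\mu=0$ form a second continuum of rest states. We show that these are Lyapunov stable, with transversal multiplier $1-\eta$.

The scheme (1.3) and condition (1.2) are unchanged if $x_j$ and $s_j$ are interchanged for some indices $j$. We may thus assume that there is a solution $(x^\circ,0)$ with $x^\circ>0$. For every strictly feasible $z$, we then have $(x-x^\circ,s)\in\mathcal L$, and hence $s^Tx^\circ=n\mu$. As in [3], this implies
$$s_j\le\frac{n\mu}{x_j^\circ},\qquad x_j\ge\frac{w_jx_j^\circ}n .\tag{3.16}$$
Let $V$ be the projection of $\mathcal L$ onto its second factor. We fix a linear map $K$ on $V$ with $(Kv,v)\in\mathcal L$ for all $v\in V$.

**Theorem 3.7.** For every $\gamma>0$ there are $\bar\mu,C>0$ with the following property. If $w^k\ge\gamma$ and $\mu_k\le\bar\mu$ for some $k$, then
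$$\|w^l-w^k\|+\|z^l-z^k\|\le C\mu_k\qquad\text{for all }l\ge k .$$
Moreover, $(z^l)$ converges to a strictly complementary solution, and
$$\mu_{l+1}/\mu_l=1-\eta_l+O(\mu_l).\tag{3.17}$$

*Proof.* Consider a step with $w\ge\gamma/2$ and small $\mu$. We first derive the standard estimate for the predictor, compare [18]. By (3.1), $q^a$ is bounded, so $\Delta s^a=O(\mu)$ by (3.16). The vector $u=\Delta x^a-K\Delta s^a$ satisfies $(u,0)\in\mathcal L$. Polarizing (1.2) shows that $u$ is orthogonal to $V$, and in particular to $s+\Delta s^a=-sp^a$. Therefore,
$$\mu\sum_jw_j(p_j^a)^2=\sum_js_jp_j^a(K\Delta s^a)_j=O(\mu^2)\,\|p^a\|,$$
which gives $p^a=O(\mu)$ and $q^a=-1+O(\mu)$.

It follows that $\rho$, $\sigma$ and $\pi$ are $O(\mu)$. By (3.1) and (3.2), so are $p^c$ and $q^c$. Hence $p=O(\mu)$, $q=-1+O(\mu)$ and $\alpha=\eta+O(\mu)$. We conclude that
$$x^+=x\,(1+O(\mu)),\qquad s^+=s\,(1-\eta+O(\mu)),\qquad\mu^+=\mu\,(1-\eta+O(\mu)).$$
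Since $1-\eta\ge\delta$, we obtain $w^+-w=O(\mu)$, and also $z^+-z=O(\mu)$.

Now Lemma 2.1 applies with $R=1-\eta_0/2$. The increments of $(z^l)$ are bounded by a geometric sequence, so $(z^l)$ converges. Its limit is strictly complementary by (3.16). ∎

**Corollary 3.8.** For every strictly feasible starting point, the iterates of (1.3), (1.4) converge to a strictly complementary solution and satisfy (3.17) in each of the following cases.

a) The sequence $\min_jw_j^k$ does not tend to zero.

b) The solution is unique.

*Proof.* Part a) follows from Theorems 3.5 and 3.7.

In case b), Theorem 3.5 gives $z^k\to(x^\circ,0)$. If $(u,0)\in\mathcal L$, then $(x^\circ+tu,0)$ is a solution for small $t$, so $u=0$. Hence $V=\mathbb R^n$ and $\mathcal L$ is the graph of $K$. Both Newton systems then have the matrix $\operatorname{diag}(x)+\operatorname{diag}(s)K$, which tends to the invertible matrix $\operatorname{diag}(x^\circ)$. Their right-hand sides are $O(\mu)$ by (3.8).

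Thus $p^a$ and $p$ are $O(\mu)$, and so are $\pi$, $\rho$ and $\sigma$. By (3.2), we have $q_j\ge-1-O(\mu)$ for all $j$, and $q_j=-1+O(\mu)$ for any index with $w_j\ge1$. Hence $\alpha=\eta+O(\mu)$, and (3.17) follows from (3.5). ∎

## 4 Methods with a lower bound on the centering parameter

If $\sigma$ is kept away from zero, Lemma 3.2 alone keeps the iterates in a fixed neighborhood of the central path, although the step length rule does not enforce one. We consider two variants of (1.3).

- In the first, (1.3b) is used with $\sigma=\max\{\rho^\nu,\sigma_{\min}\}$, where $0<\sigma_{\min}<1$.
- In the second, the term $\Delta x^a\Delta s^a$ is dropped from (1.3c), and $\sigma$ is chosen arbitrarily in an interval $[\sigma_{\min},\sigma_{\max}]\subset(0,1)$. This is the basic primal–dual method with a fraction-to-the-boundary rule.

The proofs of (3.5), (3.6) and Lemma 3.2 use only $0\le\sigma<1$ and (3.3). They remain valid for both variants, with $\pi$ replaced by zero in the second.

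**Theorem 4.1.** For both variants and every strictly feasible starting point,
$$\min_jw_j^k\ge c^{\,n-1}\min_jw_j^0\quad\text{for all }k,\qquad c=\frac{\delta\sigma_{\min}^2}{14n^3}.$$
The gap converges Q-linearly to zero, and every accumulation point of the iterates is a strictly complementary solution.

*Proof.* Put $\theta_r=c^{\,n-r}\min_jw^0_j\le1$. We show by induction on $k$ that $G_J(w^k)\ge\theta_{|J|}$ for every nonempty $J$. This is clear for $k=0$, and for $|J|=n$ by conservation. Assume that it holds for $w$, and let $|J|=r<n$.

If $G_J(w)\ge4\theta_r/\delta$ or $\alpha\ge\theta_r/(\delta\sigma_{\min})$, then Lemma 3.2 b) gives $G_J(w^+)\ge\theta_r$.

Otherwise, every $i\notin J$ satisfies
$$w_i=G_{J\cup\{i\}}(w)-G_J(w)\ge\theta_{r+1}-4\theta_r/\delta\ge\theta_{r+1}/2 .$$
Lemma 3.2 c) with $\omega=\theta_{r+1}/2$ then yields
$$G_J(w^+)-G_J(w)\ge\alpha\Bigl(\sigma_{\min}-\frac{8c}\delta-\frac{6n^3c}{\delta\sigma_{\min}}\Bigr)\ge0 .$$
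This completes the induction, and $r=1$ gives the asserted bound.

By Lemma 3.2 a) and the choice of $\sigma$, both $\alpha_k$ and $1-\sigma_k$ are now bounded away from zero. Hence (3.5) gives Q-linear convergence. Strict complementarity follows from (3.16). ∎

A strictly complementary solution of the homogeneous self-dual embedding provides either an optimal pair for (1.1) or a certificate of primal or dual infeasibility [19]. We therefore obtain the following consequence.

**Corollary 4.2.** Apply either variant to the homogeneous self-dual embedding of an arbitrary linear program. Then every accumulation point yields an optimal primal–dual pair or an infeasibility certificate.

## 5 Summary and outlook

We have shown that Mehrotra's predictor–corrector method, with a strictly feasible start and a common step length, drives the duality gap to zero on every linear program. It needs no neighborhood of the central path, no lower bound on the centering parameter and no nondegeneracy assumption. In contrast to the primal affine scaling method, there is no critical fraction to the boundary below one. The proof rests on the conservation of the normalized complementarity products, which controls the drift along the stalled states and prevents them from attracting the iterates. For problems with a unique solution, the asymptotic contraction factor is $1-\eta$. With a positive lower bound on the centering parameter, convergence is linear for all problems.

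Several questions are not answered here. Mehrotra's original implementation uses separate primal and dual step lengths and infeasible starting points without an embedding. The identity (3.5) fails in that setting, and our theorems do not apply. Theorem 3.5 gives no complexity bound, and the bound resulting from Theorem 4.1 is exponential in $n$. Finally, if the solution is not unique and $\sigma$ has no lower bound, we have not excluded that $\min_jw_j^k\to0$ as the gap closes. In that case, convergence of the whole sequence and strict complementarity of its accumulation points remain open.
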